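# A provably convergent projected complex Langevin method for condensed bosons at fixed particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected complex Langevin (CL) sampling fixes the particle number of a Bose gas, but its accuracy is conditional. The trajectory must not diverge, the physical root must be selected at each step, and the CL correctness criteria must hold. We construct a projected CL method whose stability and accuracy follow from assumptions on the Hamiltonian and the temperature alone. The method evolves an auxiliary field and projects the fugacity onto the condensate pole. The proof covers gapped condensates with complex hopping, contact interactions of any fixed Gross–Pitaevskii strength, and grids whose size grows in proportion to the particle number $N$. In three dimensions it reaches a fixed fraction of the condensation temperature. No noise realization causes a divergence, the root is unique, and the stable timestep is independent of system size. The bias at vanishing timestep is exponentially small in $\beta N$. We obtain a polynomial-time algorithm for few-body observables and the free energy of the exact canonical Gibbs state, with an extension to Gaussian energy windows.

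## I. Introduction

Stochastic sampling is a principal source of quantitative information on quantum fluids at finite temperature. Rotation and gauge fields make the statistical weights of bosons complex, and the resulting sign problem is hard in general [1]. Complex Langevin (CL) dynamics [2] replaces a complex weight by a diffusion in a complexified field space. That diffusion can diverge, or it can converge to a wrong answer. The standard justifications [3,4] assume decay properties of the sampled distribution. These can be derived in simple models [5], but in many-body applications they are tested numerically, and no single practical test is conclusive [6].

Cold-atom experiments add a constraint, since their particle number is fixed. McGarrigle, Ceniceros and Fredrickson [7] addressed this with a projected CL method for coherent state fields, and observed better stability than with a fluctuating Lagrange multiplier. Later work improved the imaginary-time discretization of coherent state CL [8]. Number projection is also used in auxiliary-field Monte Carlo [9] and in CL for fermions [10]. Recent sign-free auxiliary-field methods for bosons require special symmetries [11]. We know of no published error bound for a constrained CL simulation of an interacting Bose gas.

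In this paper we give a projected CL method with such a bound. It holds in the condensed phase, includes a macroscopic thermal cloud, and makes no assumption on boundary terms, ergodicity or root selection. The main difficulty is that the drift can have poles, and that on a large grid the field is locally large somewhere. We show that only a *global* dephasing event can bring a pole close. Its probability is small enough to survive division by the oscillatory partition function.

Several ingredients are borrowed. The mean-field contour shift comes from Ref. [12], and the treatment of the condensate pole from the theory of the ideal gas [13]. Path bounds in an imaginary random potential appear in Ref. [14]. Splitting off an Ornstein–Uhlenbeck process follows Ref. [15], and Sec. IV B makes the interpolation argument of Ref. [3] quantitative.

Section II defines the model and reviews the previous method. Section III presents the new method and its guarantees. Section IV proves them, using three lemmas established in the appendices. Section V discusses the limitations. The work is analytical, and no simulations are reported.

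## II. Background

### A. Model System: Interacting Bosons on a Grid

Consider $N$ bosons on $M$ sites with

$$\hat H=\sum_{x,y}h^0_{xy}a_x^\dagger a_y+\frac U2\sum_x\hat n_x(\hat n_x-1),\qquad U>0,\tag{1}$$

where $h^0$ is Hermitian and may be complex. For a one-body matrix $X$, let $\hat X=\sum X_{xy}a_x^\dagger a_y$, and let $\Gamma(X)$ be $X^{\otimes N}$ restricted to the $N$-boson space.

We assume that a normalized solution $\varphi$ of the Gross–Pitaevskii equation is given:

$$h\varphi=0,\qquad h=h^0+U\bar n-\mu_0,\qquad \bar n_x=N|\varphi_x|^2 .$$

Dropping a known constant, Eq. (1) becomes exactly

$$\hat H=\hat h+\hat V,\qquad \hat V=\frac U2\sum_x(\hat n_x-\bar n_x)^2 .\tag{2}$$

Fix a dimension $d\ge1$ and an arbitrary constant $K\ge1$. At inverse temperature $\beta$, define

$$g=\frac{UN}{M},\quad k=\lceil 1/\beta\rceil,\quad \omega(t)=\min\{M,\max(1,t^{-d/2})\},\quad \nu=\sum_{l=1}^k\omega(l\beta).$$

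Our hypotheses are the following.

- **(H1)** $h\ge 1/K$ on the orthogonal complement of $\varphi$.
- **(H2)** For a given symmetric Markov semigroup $p_t$, one has $|e^{-th}(x,y)|\le e^{Kt}p_t(x,y)$ and $p_t(x,y)\le K\omega(t)/M$.
- **(H3)** $g\le K$ and $\beta\le1$.
- **(H4)** $U\le\varepsilon_0$ and $\nu\le\varepsilon_0N$, where $\varepsilon_0=\varepsilon_0(K,d)\in(0,1)$ is fixed in Theorem 1.

We often use the consequences $1\le k\beta\le2$ and $1/\beta\le k\le\nu\le\varepsilon_0N$.

The standard example is the nearest-neighbor discretization of $(-i\nabla-\mathbf A)^2+V_{\rm trap}$ on the periodic unit cube, with $V_{\rm trap}\ge0$. Here (H2) follows from the diamagnetic inequality and the lattice heat kernel bound, once $K$ exceeds $\mu_0$ and a dimensional constant. Hypothesis (H1) is a one-body condition that can be checked in advance. For instance, it holds uniformly in $M$ and $g$ for a homogeneous gas with constant $\mathbf A$ and $|A_i|<\pi$. Any fixed temperature meets $\beta\le1$ after a change of energy unit, which changes $K$.

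The mean-field energy $g$ need not be small compared with the gap. The first part of (H4) asks for at least $g/\varepsilon_0$ atoms per site. In $d=3$, $\nu$ is of order $\min(\beta^{-3/2},M^{1/3}/\beta)$, the scale of the ideal thermal population. The second part therefore allows temperatures up to a fixed fraction of the ideal condensation temperature.

### B. Canonical Ensemble

Take $N_\tau\ge\max(2,M^{1/(d+1)})$ imaginary-time slices, and set $\Delta=\beta/N_\tau$ and $\sigma=\sqrt{U\Delta}$. With traces over the $N$-boson space, define

$$Z=\operatorname{Tr}\big(e^{-\Delta\hat V}e^{-\Delta\hat h}\big)^{N_\tau},\qquad \langle O\rangle_\Delta=Z^{-1}\operatorname{Tr}O\big(e^{-\Delta\hat V}e^{-\Delta\hat h}\big)^{N_\tau},\qquad Z_0=\operatorname{Tr}e^{-\beta\hat h}.$$

For a field $w_{xj}$, periodic in the slice index $j$, let $D_j=\operatorname{diag}(e^{-i\sigma w_{xj}})$ and $E=e^{-\Delta h}$. The cyclic one-body propagators

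$$B_j(w)=D_jE\,D_{j-1}E\cdots D_{j-N_\tau+1}E$$

all have the same spectrum. Write $B=B_{N_\tau}$. The Hubbard–Stratonovich transformation gives

$$Z\,\langle\Gamma(1+X)\rangle_\Delta=\mathbb E\Big[e^{i\sigma\bar n\cdot\xi}\,\mathcal Z\big((1+X)B(\xi)\big)\Big],\tag{3}$$

$$\mathcal Z(B)=\operatorname{Tr}\Gamma(B)=\oint\frac{dz}{2\pi i}\,\frac{z^{-N-1}}{\det(1-zB)} .\tag{4}$$

Here $\xi$ is a real standard Gaussian field, $\bar n\cdot\xi=\sum_{x,j}\bar n_x\xi_{xj}$, and the contour is a small circle about the origin. Derivatives of Eq. (3) in the source $X$ give all reduced density matrices.

### C. Previous Method: Projection of Coherent State Fields

The method of Ref. [7] takes an unconstrained Langevin step for coherent state fields. It then moves along the constraint gradients until the number estimator, and optionally the energy estimator, has the prescribed value. The multiplier solves a complex quadratic equation in the canonical case and a quadratic–quartic system in the microcanonical case.

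Its justification assumes the CL correctness criteria, and the discriminant and candidate roots are monitored during the run. Accuracy is supported by agreement with a second CL scheme, and stability is measured by a mean time to divergence. Our aim is to replace these checks by estimates that hold before the run begins.

## III. Pole-Projected Complex Langevin Method

### A. Formalism

The fugacity $z$ in Eq. (4) is the multiplier conjugate to particle number. Suppose $B$ has a simple eigenvalue $\lambda$ of strictly largest modulus, which we call dominant. Let $P$ be its spectral projection, and put

$$A=\lambda^{-1}B(1-P),\qquad R=\sum_{l\ge1}A^l .$$

We project the fugacity onto the pole $z=1/\lambda$, whose contribution to Eq. (4) is

$$\mathcal Z_p(B)=\lambda^N/\det(1-A).\tag{5}$$

The error of this replacement is included in Theorem 1. Because $\mathcal Z_p(tB)=t^N\mathcal Z_p(B)$, every moment of the total particle number is exact in every sample.

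To obtain the density, differentiate

$$\ln\mathcal Z_p=N\ln\lambda+\sum_{l\ge1}l^{-1}(\lambda^{-l}\operatorname{Tr}B^l-1)$$

under $B\to(1+X)B$. The first-order change of $\ln\lambda$ is $\operatorname{Tr}XP$, so that of $\ln\mathcal Z_p$ is $\operatorname{Tr}X\mathcal G(B)$, where

$$\mathcal G(B)=(N-\operatorname{Tr}R)P+R .\tag{6}$$

The density $n_{xj}(w)=\mathcal G(B_j)_{xx}$ satisfies $\sum_xn_{xj}=N$ on every slice.

The weight relative to the Gaussian measure, its logarithmic gradient, and the estimator of Eq. (3) are

$$W=e^{i\sigma\bar n\cdot w}\mathcal Z_p(B),\qquad G=\nabla\ln W=-i\sigma(n-\bar n),\qquad f_X=\frac{\mathcal Z_p((1+X)B)}{\mathcal Z_p(B)} .$$

The CL equation is $dw=(-w+G)\,dt+\sqrt2\,d\mathsf W$, with $\mathsf W$ a real Wiener process. Write $w=\xi-i\Delta v/\sigma$, so that $D_j=e^{-i\sigma\xi_j-\Delta v_j}$. The equation splits exactly into

$$d\xi=-\xi\,dt+\sqrt2\,d\mathsf W,\qquad \dot v=-v+F,\qquad F(\xi,v)=U\,[\,n(w)-\bar n\,].\tag{7}$$

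### B. Numerical Method

Let $(x_i)$ be the Markov chain with step $p_\Delta$ and uniform starting point, and let $\mathsf E$ denote its expectation. Define the dephasing

$$\gamma_j(\xi)=\mathsf E[1-\cos\theta_j],\qquad \theta_j=\sigma\sum_{i=0}^{kN_\tau-1}\xi_{x_i,\,j-i}.\tag{8}$$

It is computed from the entries of $B_j(\xi)^k$ with $E$ replaced by $p_\Delta$.

Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,\tfrac12]$ and to $0$ on $[1,\infty)$. Set $\chi(\xi)=\prod_j\chi_0(\gamma_j/\delta)$. Products with $\chi$ are read as zero where $\chi=0$.

Starting from a standard Gaussian $\xi^0$ and $v^0=0$, iterate with timestep $s$:

$$\xi^{\ell+1}=e^{-s}\xi^\ell+\sqrt{1-e^{-2s}}\;\eta^\ell,\qquad v^{\ell+1}=(1-s)v^\ell+s\,\chi(\xi^\ell)F(\xi^\ell,v^\ell).\tag{9}$$

The $\eta^\ell$ are independent standard Gaussian fields, and the recorded observable is $O_X=\chi f_X$.

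By Lemma 2 below, $\chi=1$ throughout a run of $\ell$ steps except with probability at most $(\ell+1)N_\tau e^{-c\beta N}$. Outside that event, Eq. (9) integrates the unmodified CL equation (7).

### C. Canonical Ensemble

**Theorem 1.** *For every $K$ and $d$ there are positive constants $\varepsilon_0,\delta,s_0,c_0,c,C$ and a polynomial $\Pi=\Pi(M,N,N_\tau)$ with the following property. Assume (H1)–(H4), $s\le s_0$ and $\|X\|\le c_0/N$.*

1. *For every noise realization and every $\ell$, $\max_{x,j}|v^\ell_{xj}|\le C$ and $|O_X|\le C$. Whenever $\chi(\xi^\ell)>0$, the required dominant eigenvalues exist and are simple.*
2. *On a convex invariant neighborhood of $v=0$, the update of $v$ contracts Euclidean distances by the factor $1-s/4$.*
3. *The total bias obeys*

$$\big|\mathbb E\,O_X(\xi^\ell,v^\ell)-\langle\Gamma(1+X)\rangle_\Delta\big|\le\Pi\,\big(e^{-s\ell/2}+s+e^{-c\beta N}\big).\tag{10}$$

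The next theorem removes both the imaginary-time error and the last term of Eq. (10). Cost is counted in Gaussian draws and standard operations on scalars and $M\times M$ matrices, performed exactly. A $q$-body observable means $N^{-q}{:}\hat X_1\cdots\hat X_q{:}$ with $\|X_i\|\le1$.

**Theorem 2.** *Fix $K,d,q$ and assume (H1)–(H4). For every $\epsilon\in(0,1)$, a randomized algorithm computes $\ln\operatorname{Tr}e^{-\beta\hat H}$ and the exact Gibbs average of any $q$-body observable to additive error $\epsilon$, with probability at least $2/3$. Its cost is polynomial in $M$, $N$, $\|h\|$ and $1/\epsilon$.*

### D. Microcanonical Ensemble

We constrain the energy with the Gaussian ensemble [16],

$$\hat\rho_\Sigma\propto\exp\big[-\beta\hat H-(\hat H-\mathcal E)^2/2\Sigma^2\big].$$

This is a Gaussian energy window of width $\Sigma$. Let $\Sigma_c^2$ be the largest canonical energy variance over inverse temperatures in $[\beta/2,3\beta/2]$.

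**Corollary 3.** *Assume (H1)–(H4) throughout that interval, and fix $0<\tau\le1$. Let $\tau\Sigma_c\le\Sigma\le\Sigma_c$ and $|\mathcal E-\langle\hat H\rangle_\beta|\le\Sigma_c$. Suppose that $L=\ln(12/\epsilon)+\tau^{-2}$ satisfies $200L\le\beta^2\Sigma^2$. Then $q$-body averages in $\hat\rho_\Sigma$ can be computed to error $\epsilon$ in randomized polynomial time, with exponent $O(\tau^{-2})$ in $1/\epsilon$.*

The condition on $L$ only excludes accuracies that are exponentially small in $\beta^2\Sigma^2$, once that quantity is large.

## IV. Analytical Demonstration and Discussion

Constants $C$ and $c$ depend only on $K$ and $d$. For fields we use the normalized norms

$$\|v\|_a^a=\frac1{MN_\tau}\sum_{x,j}|v_{xj}|^a .$$

For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm tr}$ the trace norm. Put $\alpha=d+2$ and $\kappa=1/(8K)$. Call $(\xi,v)$ *admissible* if $\xi$ is real, $\max_j\gamma_j(\xi)\le\delta$ and $\|v\|_\alpha<r_0$. Note that $(0,v)$ is then admissible too.

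**Lemma 1 (Appendix A).** *There are $r_0,\delta_0>0$ such that, for $\delta\le\delta_0$ and every admissible pair, each $B_j$ has a dominant eigenvalue with $|\lambda|\ge e^{-\kappa\beta/4}$. Moreover,*

$$|P(x,y)|\le C/M,\qquad \|P(\xi,v)-P(0,v)\|_{\rm tr}\le C\delta^{1/4},\tag{11}$$

$$\sum_{l\ge1}e^{\kappa l\beta}\Big(\|A^l\|_{\rm tr}+M\max_{x,y}|A^l(x,y)|\Big)\le C\nu .\tag{12}$$

**Lemma 2 (Appendix B).** *Let $\mathcal B=\{\max_j\gamma_j>\delta/2\}$. If $\varepsilon_0$ is small enough, depending on $\delta$, then*

$$\mathbb P(\mathcal B)\le N_\tau e^{-\delta^2\beta N/(128K)},\qquad Z\ge Z_0\,e^{-C\varepsilon_0\beta N}.\tag{13}$$

*Also $|\mathcal Z((1+X)B(\xi))|\le eZ_0$ for every real $\xi$ and $\|X\|\le1/N$.*

**Lemma 3 (Appendix C).** *Let $c_0$ and $\varepsilon_0$ be small, and let $\|X\|\le c_0/N$. For admissible pairs, $(1+X)B$ has a dominant eigenvalue and $|f_X|\le C$. If in addition $v=0$, then*

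$$\big|\mathcal Z((1+X)B)-\mathcal Z_p((1+X)B)\big|\le CN e^{-\kappa\beta N/4}Z_0 .\tag{14}$$

The constants $C$ in these lemmas do not depend on $\delta$ or $\varepsilon_0$.

### A. Stability

Let $\varrho_{xj}(\xi,v)=MP_j(x,x)$, where $P_j$ belongs to $B_j$. Then $\varrho(0,0)=M|\varphi|^2$.

By Eqs. (6), (11) and (12), $(M/N)n=\varrho+O(\nu/N)$ pointwise. Hence $\|F\|_\infty\le r_\infty$ for admissible pairs, with $r_\infty=r_\infty(K,d)$.

By Eq. (11), $\varrho(\xi,v)-\varrho(0,v)$ is at most $C$ in $\|\cdot\|_\infty$ and at most $C\delta^{1/4}$ in $\|\cdot\|_1$. Interpolating, we get

$$\big\|F(\xi,v)-g[\varrho(0,v)-\varrho(0,0)]\big\|_\alpha\le C\vartheta,\qquad \vartheta=\delta^{1/(4\alpha)}+\varepsilon_0 .\tag{15}$$

All these maps are holomorphic on $\|v\|_\alpha<r_0$. For $\|v\|_\alpha\le r_0/2$, Cauchy's estimate gives

$$\|\partial_vF\|\le C,\qquad \|\partial_vF(\xi,v)-g\,\partial_v\varrho(0,0)\|\le C(\vartheta+\|v\|_\alpha),\tag{16}$$

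as operators in the norm $\|\cdot\|_\alpha$.

Both Jacobians are symmetric matrices, because $n=-\Delta^{-1}\nabla_v\ln\mathcal Z_p$ and $\varrho=-M\Delta^{-1}\nabla_v\ln\lambda$. By duality, Eq. (16) therefore holds for the conjugate exponent as well. By the Riesz–Thorin theorem it holds in $\|\cdot\|_2$.

The reference Jacobian is not small, but it has a favorable sign. Since it is symmetric, its Hermitian part is its real part, so it suffices to test real directions $a$.

Put $\psi_j=(1-\varphi\varphi^\dagger)a_j\varphi$ and $(\mathsf T\psi)_j=E\psi_{j-1}$. By (H1), $\|\mathsf T\|<1$ on periodic sequences orthogonal to $\varphi$. Differentiating $\ln\lambda=\lim_{m\to\infty}m^{-1}\ln\langle\varphi,B^m\varphi\rangle$ twice gives

$$\frac{d^2}{dt^2}\ln\lambda(0,ta)\Big|_{t=0}=\Delta^2\Big\langle\psi,\Big(1+2\sum_{m\ge1}\mathsf T^m\Big)\psi\Big\rangle .$$

With $\phi=(1-\mathsf T)^{-1}\psi$, the real part of this expression is $\Delta^2(\|\phi\|^2-\|\mathsf T\phi\|^2)\ge0$. The Hermitian part of $\partial_v\varrho(0,0)$ is therefore nonpositive. This is the step that allows arbitrary $g\le K$.

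Now define the convex set

$$\mathcal D=\{v:\ \|v\|_\infty\le r_\infty,\ \|v\|_2\le r_2\},$$

on which $\|v\|_\alpha\le r_\infty^{1-2/\alpha}r_2^{2/\alpha}$. Choose $r_2$ small, then $\delta$, and then $\varepsilon_0$. Equations (15) and (16) give, for $v\in\mathcal D$ and $\xi$ in the support of $\chi$,

$$\|v\|_\alpha\le r_0/2,\qquad \operatorname{Re}\langle a,\partial_vF\,a\rangle\le\tfrac12\|a\|_2^2\ \text{ for all complex }a,\qquad \|F(\xi,0)\|_2\le r_2/4 .\tag{17}$$

The Jacobian of the update (9) then has squared norm at most $1-s+Cs^2\le1-s/2$ for $s\le s_0\le1$. So the update contracts by $1-s/4$ on $\mathcal D$, and

$$\|v^{\ell+1}\|_2\le(1-s/4)r_2+sr_2/4=r_2 .$$

The bound $\|v\|_\infty\le r_\infty$ is preserved by convexity. Thus $\mathcal D$ is invariant for every noise sequence. With Lemmas 1 and 3, this proves parts 1 and 2 of Theorem 1. Letting $s\to0$ shows that $\mathcal D$ is also invariant under $\dot v=-v+\chi F$.

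### B. Accuracy

*Setup.* We first work in continuous Langevin time with $y=-i\Delta v/\sigma$, so that

$$w=\xi+y,\qquad \dot y=b(\xi,y)=-y+\chi(\xi)G(\xi+y).$$

In this subsection $|\cdot|$ is the Euclidean norm, and $\Pi$ is a polynomial that may change from line to line.

Partial derivatives of $\gamma_j$ of order $m$ are at most $(\sigma k)^m$. Derivatives of $G$ and $f_X$ are controlled by Cauchy's estimate, since $\sigma/\Delta\le\sqrt{NN_\tau}$. Hence $\chi G$ and $O_X$ are smooth, and their derivatives of each fixed order are bounded by a polynomial. Trajectories from $y=0$ obey $|y_t|\le\sup|\chi G|\le\Pi$.

Let $u_t(\xi,y)$ be the expectation of $O_X$ at time $t$, starting from $(\xi,y)$. For each noise path the flow is holomorphic in the initial $y$, so $u_t$ is holomorphic in $y$. Its backward equation is therefore

$$\partial_tu_t=(\nabla_\xi^2-\xi\cdot\nabla_\xi)u_t+b\cdot\partial_yu_t .\tag{18}$$

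*Derivative bounds.* Vary the initial point by $(a,a')$, with $a$ real. The variation of $\xi_t$ is $e^{-t}a$, and the variation $J_t$ of $w_t$ solves

$$\dot J=(-1+\chi\,\partial_yG)J+e^{-t}(a\cdot\nabla\chi)\,G,\qquad J_0=a+a'.\tag{19}$$

Since $\partial_yG=\partial_vF$, Eq. (17) shows that the homogeneous equation contracts at rate $1/2$. The variation of $O_X$ is $\chi\nabla f_X\cdot J_t+e^{-t}f_X\,a\cdot\nabla\chi$. It follows that

$$|\nabla_\xi u_t|+|\partial_yu_t|\le\Pi e^{-t/2}.\tag{20}$$

By the Markov property, $u_t$ converges to a constant $u_\infty$ with $|u_\infty|\le C$, and

$$|\mathbb E\,u_t(\xi,0)-u_\infty|\le\Pi e^{-t/2}.\tag{21}$$

The key choice is $a'=-a$. Then $J_0=0$, and both sources of variation contain $\nabla\chi$, which vanishes outside $\mathcal B$. The variation of $O_X$ is at most

$$\Pi|a|\Big[e^{-t/2}\int_0^te^{-t'/2}\mathbf 1_{\mathcal B}(\xi_{t'})\,dt'+e^{-t}\mathbf 1_{\mathcal B}(\xi_t)\Big].$$

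A standard Gaussian starting point makes $\xi_t$ stationary. Therefore

$$\mathbb E\,|(\nabla_\xi-\partial_y)u_t(\xi,0)|\le\Pi\,\mathbb P(\mathcal B)\,e^{-t/2}.\tag{22}$$

*Interpolation.* Define $I(t)=\mathbb E[\chi(\xi)W(\xi)\,u_t(\xi,0)]$. Use Eq. (18), Gaussian integration by parts and $\nabla W=GW$. All factors other than the Gaussian are bounded, so there is no boundary term at infinity, and

$$I'(t)=-\mathbb E\Big\{W\big[\nabla\chi\cdot\nabla_\xi u_t+\chi(1-\chi)G\cdot\partial_yu_t+\chi G\cdot(\nabla_\xi-\partial_y)u_t\big]\Big\}.$$

Lemmas 2 and 3 give $|W|\le CNZ_0$ on the support of $\chi$. The first two terms vanish outside $\mathcal B$ and are bounded by Eq. (20). The third is bounded by Eq. (22). Thus $|I'(t)|\le\Pi Z_0\mathbb P(\mathcal B)e^{-t/2}$, and integration over $t$ yields

$$\big|u_\infty\,\mathbb E[\chi W]-\mathbb E[\chi^2Wf_X]\big|\le\Pi Z_0\,\mathbb P(\mathcal B).$$

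By Eqs. (3) and (14), the two averages equal $Z$ and $Z\langle\Gamma(1+X)\rangle_\Delta$, up to errors $\Pi Z_0[\mathbb P(\mathcal B)+e^{-\kappa\beta N/4}]$. Divide by $Z$ and apply Eq. (13):

$$|u_\infty-\langle\Gamma(1+X)\rangle_\Delta|\le\Pi\,e^{C\varepsilon_0\beta N}\Big(e^{-\delta^2\beta N/(128K)}+e^{-\kappa\beta N/4}\Big).\tag{23}$$

Since $\varepsilon_0$ is chosen after $\delta$, we can make this at most $\Pi e^{-c\beta N}$.

*Timestep error.* We use the standard mean-square argument [17]. Couple the chain to the process by $\xi^\ell=\xi_{s\ell}$. The local error is

$$\int_{s\ell}^{s\ell+s}\big[b(\xi_t,y_t)-b(\xi_{s\ell},y_{s\ell})\big]dt .$$

By Itô's formula its root mean square is at most $\Pi s^{3/2}$. The root mean square of its conditional expectation at time $s\ell$ is at most $\Pi s^2$. For $e_\ell^2=\mathbb E|y^\ell-y_{s\ell}|^2$, the contraction of Sec. IV A gives

$$e_{\ell+1}^2\le(1-s/2)e_\ell^2+2\Pi s^2e_\ell+\Pi^2s^3\le(1-s/4)e_\ell^2+5\Pi^2s^3 .$$

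Hence $e_\ell^2\le20\Pi^2s^2$ for all $\ell$. The Lipschitz constant of $O_X$ is polynomial, so Eqs. (21) and (23) give Eq. (10). This completes the proof of Theorem 1. ∎

### C. Canonical Ensemble

We now prove Theorem 2.

*Imaginary-time error.* Let $\Lambda=N\|h\|+2UN^2\ge\|\hat h\|+\|\hat V\|$. For small $\Delta\Lambda$, the Baker–Campbell–Hausdorff formula gives

$$e^{-\Delta\hat h/2}e^{-\Delta\hat V}e^{-\Delta\hat h/2}=e^{-\Delta\hat H'},\qquad \|\hat H'-\hat H\|\le C\Delta^2\Lambda^3,$$

with $\hat H'$ Hermitian. Our transfer operator is conjugate to this one by $e^{\Delta\hat h/2}$. So $\langle O\rangle_\Delta$ differs from the Gibbs average by at most $C\|O\|(\Delta\Lambda+\Delta^2\Lambda^3)$, and a polynomial $N_\tau$ suffices.

*Observables.* The operator ${:}\hat X_1\cdots\hat X_q{:}$ is the coefficient of $z_1\cdots z_q$ in $\Gamma(1+\sum z_iX_i)$. This polynomial has degree at most $N$. The coefficient is thus a discrete Fourier sum over $(N+1)^q$ points with $|z_i|=c_0/(qN)$, which amplifies errors by at most $(qN/c_0)^q$. It remains to estimate $\langle\Gamma(1+X)\rangle_\Delta$ to an inverse-polynomial accuracy $\epsilon'$. There are two cases.

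If $\Pi e^{-c\beta N}\le\epsilon'/4$, run Eq. (9) with $s=\min(s_0,\epsilon'/4\Pi)$ for Langevin time at least $2\ln(4\Pi/\epsilon')$. Since $|O_X|\le C$, an average over $O(\epsilon'^{-2})$ independent runs suffices.

Otherwise $e^{\beta N}<(4\Pi/\epsilon')^{1/c}$, and Eq. (13) makes $Z_0/Z$ polynomial. The integrand of Eq. (3) is bounded by $eZ_0$, so direct Gaussian sampling of numerator and denominator has polynomial cost. Here $\mathcal Z$ is computed from the recursion in particle number, $m\mathcal Z_m=\sum_{l=1}^m\operatorname{Tr}(B^l)\mathcal Z_{m-l}$.

*Free energy.* We have

$$\ln\operatorname{Tr}e^{-\beta\hat H}=\ln Z_0-\beta\int_0^1\langle\hat V\rangle_{\hat h+t\hat V}\,dt ,$$

and $Z_0$ follows from the same recursion. Replacing $U$ by $tU$ at fixed $h$ and $\varphi$ preserves (H1)–(H4). The integrand is a sum of one- and two-body averages. It is monotone in $t$ and at most $2UN^2$, so a Riemann sum with polynomially many points suffices. Logarithmically many repetitions control all failure probabilities. ∎

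### D. Microcanonical Ensemble

To prove Corollary 3, take $\|O\|\le1$ and define $\Psi(z)=\langle Oe^{-z(\hat H-\mathcal E)}\rangle_\beta$. If $t$ is a centered Gaussian variable of variance $\Sigma^{-2}$, then

$$\big\langle Oe^{-(\hat H-\mathcal E)^2/2\Sigma^2}\big\rangle_\beta=\mathbb E\,\Psi(it).$$

For $O=1$ this is at least $e^{-1/\tau^2}$, by Jensen's inequality. It therefore suffices to compute numerator and denominator to error $3e^{-L}$. Restricting to $|t|\le t_*=\sqrt{2L}/\Sigma$ costs at most $e^{-L}$.

The condition on $L$ gives $5t_*\le\beta/2$. The second derivative of the logarithm of the partition function is the energy variance. So on $|z|\le5t_*$,

$$|\Psi(z)|\le e^{\Sigma_c|z|+\Sigma_c^2|z|^2/2}\le e^{CL/\tau^2}.$$

Interpolate $\Psi$ at $m$ equally spaced real points of $[-t_*,t_*]$. Hermite's remainder formula bounds the error on $|z|\le t_*$ by $2^{1-m}e^{CL/\tau^2}$. This is below $e^{-L}$ for some $m=O(L/\tau^2)$.

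Each Lagrange basis polynomial is at most $(2e)^m$ on that disk. The real values of $\Psi$ are thus needed only to accuracy $e^{-CL/\tau^2}$. Each is $e^{z\mathcal E}$ times a ratio of partition functions times a canonical average, and Theorem 2 supplies these. ∎

## V. Conclusion and Outlook

Projecting the fugacity onto the condensate pole gives a fixed-number CL method that can be analyzed completely. Under (H1)–(H4), the three conditions left to numerical inspection in Ref. [7] are settled for this method. The time to divergence is infinite, root selection is an eigenvalue problem with a proven gap, and the bias relative to the quantum trace obeys Eq. (10). The resulting algorithm runs in polynomial time even with complex hopping.

The guarantee has a price. A step uses dense matrices and costs of order $N_\tau M^3$ up to logarithms, while a step of Ref. [7] is nearly linear in the grid size. The constants $\varepsilon_0$ and $\delta$ have not been optimized and may be very small, so we claim no practical speedup.

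The hypotheses exclude the critical region, the normal phase, degenerate condensates, and the thermodynamic limit at fixed density and coupling. Our examples use a nearest-neighbor Laplacian, and we have not established (H2) for spectral collocation. The microcanonical result is partial: it narrows the energy window to any fixed fraction of the canonical width, but it does not reach a sharp shell.

Natural next steps are stochastic estimation of $R$, which could lower the cost per step, and dynamics at complex $\beta$, which could give narrower energy windows.

## Appendix A: Propagator bounds and uniqueness of the root

Let $\mathsf E_x$ refer to the chain started at $x$. For $l\le k$ and $m=lN_\tau$, expand the matrix product and use (H2):

$$|B_j^l(x,y)|\le e^{2K}\,\mathsf E_x[e^{\Phi};\,x_m=y],\qquad \Phi=\Delta\sum_{i<m}|v_{x_i,\,j-i}| .\tag{A1}$$

The real field $\xi$ has dropped out.

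*Exponential moment.* We use a discrete form of Khasminskii's argument [18]. Since $N_\tau^{\alpha-1}\ge M$, we have $\Delta\|v\|_\infty\le\|v\|_\alpha$. If $\|v\|_\alpha\le\frac12$, it follows that $e^{2\Delta|v|}\le1+4\Delta|v|$ pointwise. By (H2) and Hölder's inequality,

$$\Delta\sum_{i=1}^{kN_\tau}\mathsf E_x|v_{x_i,\,j\mp i}|\le K^{1/\alpha}\Big(\int_0^2\omega(t)^{\frac1{\alpha-1}}dt\Big)^{1-\frac1\alpha}(k\beta)^{1/\alpha}\|v\|_\alpha\le C\|v\|_\alpha .\tag{A2}$$

The integral is uniformly bounded because $d/2<\alpha-1$.

Expand $\prod_i(1+4\Delta|v_{x_i,j\mp i}|)$ into time-ordered sums, and apply the Markov property and Eq. (A2) to each factor. This gives a geometric series of ratio $4C\|v\|_\alpha$, times at most $3$ for the initial point. Hence there is $r_1>0$ such that $\mathsf E_xe^{2\Phi}\le C$ whenever $\|v\|_\alpha\le r_1$. The bound holds for any segment of at most $kN_\tau$ steps, in either direction.

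*Kernel bounds.* The absolute row and column sums of $B_j^l$ are now at most $C$, so $\|B_j^l\|\le C$. Split the product at its midpoint, $B_j^l=Y'Y''$, with $m'=\lfloor m/2\rfloor$ steps in $Y'$. By the Cauchy–Schwarz inequality,

$$|Y'(x,z)|^2\le C\,p_{m'\Delta}(x,z)\,\mathsf E_x[e^{2\Phi};\,x_{m'}=z].$$

Since $m'\ge m/3$, each row of $Y'$ has squared Euclidean norm at most $C\omega(l\beta)/M$. By reversibility, so does each column of $Y''$. Therefore

$$|B_j^l(x,y)|\le C\omega(l\beta)/M,\qquad \|B_j^l\|_{\rm tr}\le C\omega(l\beta)\qquad(1\le l\le k).\tag{A3}$$

*Comparison with the mean field.* Let $Q(\xi,v)=B_j^k$. Its entries are at most $C/M$. The path expansion and the Cauchy–Schwarz inequality give

$$\frac1M\sum_{x,y}\big|[Q(\xi,v)-Q(0,v)](x,y)\big|\le C\,\mathsf E\big[|e^{-i\theta_j}-1|\,e^\Phi\big]\le C\gamma_j^{1/2}.$$

Together with the entry bound, this shows that the Hilbert–Schmidt norm of the difference is at most $C\gamma_j^{1/4}$. The map $v\mapsto Q(0,v)$ is holomorphic and bounded on $\|v\|_\alpha<r_1$, so the Schwarz lemma applies to it. We obtain

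$$\|Q(\xi,v)-Q(0,v)\|\le C\delta^{1/4},\qquad \|Q(0,v)-e^{-k\beta h}\|\le C\|v\|_\alpha .\tag{A4}$$

*Spectrum.* By (H1), the Hermitian matrix $e^{-k\beta h}$ has the simple eigenvalue $1$, and the rest of its spectrum lies in $[0,e^{-1/K}]$. Take $r_0\le r_1$ and $\delta_0$ small. The Riesz projection $P$ of $Q$ on a fixed circle about $1$ then has rank one and is Lipschitz in $Q$. Its eigenvalue $\zeta$ satisfies

$$e^{-\kappa/4}\le|\zeta|\le2,\qquad \|Q(1-P)\|/|\zeta|\le e^{-4\kappa}.$$

Since $B_j$ commutes with $Q$, we have $B_jP=\lambda P$ with $\lambda^k=\zeta$. Thus $\lambda$ is dominant, $|\lambda|\ge e^{-\kappa\beta/4}$, and $\|A^k\|\le e^{-2\kappa k\beta}$.

Rows and columns of $Q$ have Euclidean norm at most $CM^{-1/2}$. The identity $P=\zeta^{-2}QPQ$ therefore gives the first bound in Eq. (11). The second follows from Eq. (A4), because the difference of the two projections has rank at most two.

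For $l\le2k$, use $A^l=\lambda^{-l}B_j^l-P$ and Eq. (A3). When $l>k$, write $B_j^l=QB_j^{l-k}$ and use the column sums and operator norm of the second factor. For $l>2k$, use $A^l=\zeta^{-2}QA^{l-2k}Q$ together with $\|A^l\|\le Ce^{-2\kappa l\beta}$. In all cases,

$$\|A^l\|_{\rm tr}+M\max_{x,y}|A^l(x,y)|\le C\omega(l\beta)e^{-2\kappa l\beta}.$$

Summing over $l$ and using $1/\beta\le\nu$ gives Eq. (12). ∎

## Appendix B: Dephasing probability and the partition function

*Dephasing.* Two Gaussian variables in $\theta_j$ are correlated only if their sites coincide and their times differ by a multiple of $N_\tau$. By (H2),

$$\mathbb E\gamma_j\le\tfrac12\,\mathsf E\,\mathbb E\,\theta_j^2\le\tfrac12\sigma^2kN_\tau\Big(1+\frac{2K\nu}M\Big)\le U+\frac{2Kg\nu}N\le3K^2\varepsilon_0 .$$

This is at most $\delta/4$ for small $\varepsilon_0$. Each $x_i$ is uniformly distributed, so every partial derivative of $\gamma_j$ is at most $\sigma k/M$. Thus

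$$|\nabla\gamma_j|^2\le U\beta k^2/M\le4K/(\beta N).$$

Gaussian concentration [19] states that an $a$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-t^2/2a^2}$. Taking $t=\delta/4$ and summing over $j$ gives the first bound in Eq. (13).

*Upper bound on the weight.* For real $\xi$, each $\Gamma(D_j)$ is unitary. Hölder's inequality for Schatten norms gives

$$|\mathcal Z((1+X)B)|\le(1+\|X\|)^NZ_0\le eZ_0 .$$

*The reference gas.* Let $\epsilon_i$ and $\varphi_i$, for $i\ge1$, be the excited levels and orbitals of $h$. Put $\Xi=\prod_i(1-e^{-\beta\epsilon_i})^{-1}$. In the Gibbs state of $\hat h$, the occupations $m_i$ are independent geometric variables conditioned on $N_+=\sum_im_i\le N$.

Let $t_x=\sum_i|\varphi_i(x)|^2m_i$, and let a bar denote the unconditioned average. Equation (12) at $(0,0)$ and the variance of a geometric variable give

$$\overline{N_+}\le C\nu,\qquad \overline{t_x}\le C\nu/M,\qquad \overline{t_x^2}\le2\,\overline{t_x}^{\,2}+\overline{t_x}.$$

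By Markov's inequality, the conditioning event has probability at least $\frac12$ for small $\varepsilon_0$. So conditioning at most doubles nonnegative averages, and

$$Z_0\ge\Xi/2 .\tag{B1}$$

In a state of definite occupations, put $c_x=|\varphi_x|^2(N-N_+)\le\bar n_x$. Then $\langle\hat n_x\rangle=c_x+t_x$ and $\langle a_x^{\dagger2}a_x^2\rangle\le c_x^2+4c_xt_x+2t_x^2$. Hence

$$\langle(\hat n_x-\bar n_x)^2\rangle\le|\varphi_x|^4N_+^2+2\bar n_xt_x+2t_x^2+c_x+t_x .$$

Sum over $x$, using $|\varphi_x|^2\le C/M$ and $N_+\le N$, and average. This gives

$$\langle\hat V\rangle_0\le CUN(1+\nu/M)\le C\varepsilon_0N .$$

*Lower bound on $Z$.* The Golden–Thompson inequality in its multi-slice form, followed by the Peierls–Bogoliubov inequality [20], gives

$$Z\ge\operatorname{Tr}e^{-\beta(\hat h+\hat V)}\ge Z_0\,e^{-\beta\langle\hat V\rangle_0}.$$

This is the second bound in Eq. (13). ∎

## Appendix C: Error of the pole projection

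Substitute $z=u/\lambda$ in Eq. (4), and put $r_*=e^{\kappa\beta/2}$. For small $\varepsilon_0$ we have $r_*>1+1/N$. The determinant factorizes as

$$\det\big(1-z(1+X)B\big)=(1-u)\det(1-uA)\det(1-Y),$$

$$Y=X\Big[\frac{u}{1-u}P+\sum_{l\ge1}u^lA^l\Big].$$

Consider the region $|u|\le r_*$, $|u-1|\ge1/N$. There Lemma 1 gives $\det(1-uA)\ne0$ and $\|Y\|_{\rm tr}\le Cc_0\le\frac12$. Thus $|\det(1-Y)|\ge\frac12$, and the full determinant has no zero in the region. Deforming $X$ to $0$ shows that it has exactly one zero in $|u-1|<1/N$. So $(1+X)B$ has a dominant eigenvalue.

The pole term $\mathcal Z_p((1+X)B)$ is minus the integral over the circle $|u-1|=1/N$. On that circle $|u|^{-N-1}\le C$, and Eq. (12) gives

$$|\det(1-A)/\det(1-uA)|\le e^{C\nu/N}.$$

Hence $|f_X|\le C$.

The difference in Eq. (14) is the integral over $|u|=r_*$. Now take $v=0$, so that $|\lambda|\le\|B\|\le1$. Let $b_1,b_2,\dots$ be the other eigenvalues of $B$ in order of decreasing modulus, and order the $\epsilon_i$ increasingly. The difference is at most

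$$\frac{2r_*^{-N}}{r_*-1}\prod_i\Big(1-\frac{r_*|b_i|}{|\lambda|}\Big)^{-1}.\tag{C1}$$

The Weyl and Horn inequalities [20] bound a product of leading eigenvalue moduli of $B$ by the corresponding products of singular values of its factors. For every $m\ge1$ they give

$$|\lambda|\prod_{i\le m}|b_i|\le\prod_{i\le m}e^{-\beta\epsilon_i},\qquad\text{and hence}\qquad \prod_{i\le m}|b_i|\le\prod_{i\le m}\frac{e^{-\beta\epsilon_i}}{|\lambda|}.$$

For $a>0$, the function $t\mapsto-\ln(1-ae^t)$ is increasing and convex on its domain, so its sums respect this weak majorization. Since $r_*/|\lambda|^2\le e^{\kappa\beta}$, the product in Eq. (C1) is at most

$$\prod_i\big(1-e^{-\beta(\epsilon_i-\kappa)}\big)^{-1}=\Xi\,\exp\Big[\sum_{l\ge1}\frac{e^{\kappa l\beta}-1}{l}\sum_ie^{-l\beta\epsilon_i}\Big]\le\Xi\,e^{C\beta\nu}.$$

The last step uses Eq. (12) at $(0,0)$. For small $\varepsilon_0$ we have $C\beta\nu\le\kappa\beta N/4$. Also $r_*^{-N}=e^{-\kappa\beta N/2}$ and $(r_*-1)^{-1}\le CN$. Equation (B1) now gives Eq. (14). ∎
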